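\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}

\title{A Short Proof of the Elkin--Neiman Theorem on Very Sparse Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elkin and Neiman \cite{EN17} showed that $k$ rounds in the CONGEST model suffice to
compute a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges of an unweighted $n$-vertex graph.
Their bound is precise enough to give $n(1+o(1))$ edges when $k=\omega(\log n)$.
In this note we give a shorter proof of their main theorem, with its exact bound on the
number of edges. We charge each edge to the cluster that a center would have obtained by
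starting one round earlier, and we bound the expected size of that cluster by shifting
the index of a finite sum. The proof needs no order statistics, no tail estimates and no
conditioning on a good event. It also gives a slightly stronger statement: the stretch
bound always holds, and the success probability is larger.
\end{abstract}

\section{Introduction}

\subsection{Setting, Definitions}

Throughout, $G=(V,E)$ is an unweighted undirected graph with $n$ vertices, and $d_G$ is
its distance function, which is infinite between different components. A spanning
subgraph $H$ is a \emph{spanner with stretch $\alpha$}, or an \emph{$\alpha$-spanner}, if
$d_H(x,y)\le\alpha\cdot d_G(x,y)$ for all $x,y\in V$. It is enough to verify this when
$(x,y)$ is an edge. We write $|H|$ for the number of edges of $H$.

In the CONGEST model the vertices work in synchronous rounds, and in one round a vertex
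may send $O(\log n)$ bits to each neighbor. The vertices know $n$ and have distinct
identifiers. As in \cite{EN17}, each spanner edge is output by one of its endpoints.

\subsection{Prior Work and Our Results}

Miller et al.\ \cite{MPVX15} used the random shift clustering of \cite{MPX13} to build
$O(k)$-spanners of expected size $O(n^{1+1/k})$. Elkin and Neiman reduced the stretch to
$2k-1$. Their main theorem \cite[Theorem 1]{EN17} says that for all $c>3$ and $\delta>0$,
with probability at least $(1-1/c)\cdot\delta/(1+\delta)$, their algorithm finds a
$(2k-1)$-spanner with at most
\begin{equation}\label{eq:bound}
(1+\delta)\cdot\frac{(cn)^{1+1/k}}{c-1}-\delta(n-1)
\end{equation}
edges. The algorithm takes $k$ rounds in CONGEST, or linear centralized time. The proof
has four parts: a tail bound for the order statistics of shifted exponential variables, a
union bound showing that all shifts are likely to be below $k$, an induction placing
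certain shortest paths in the spanner on that event, and Markov's inequality conditioned
on that event. A further argument adapts the algorithm to short messages. The accounts in
\cite{FG19,ABS20} follow this proof.

The work closest to ours is by Forster, Gr\"osbacher and de Vos \cite{FGV21}. They
simplified the algorithm by using capped geometric shifts and breaking ties by
identifiers, so that the stretch bound always holds. Their size analysis still orders the
vertices by shifted distance, conditions on the $t$-th one, and sums a tail bound. It also
splits the vertices into four classes, according to their identifiers and to whether the
cap is reached. With their parameters it gives $2n^{1/k}$ expected edges per vertex.

We use essentially the algorithm of \cite{FGV21}, with the geometric distribution
truncated and renormalized rather than capped. Our contribution is the analysis, in which
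one displayed line (Lemma~\ref{lem:shift}) replaces the order statistics of both earlier
proofs. We obtain the bound \eqref{eq:bound} for every $c>1$, with probability at least
$\delta/(1+\delta)$, and with guaranteed stretch. The number of rounds remains $k$, and
$G$ need not be connected.

\subsection{Technical Overview}

The sequential constructions of \cite{Awe85,PS89,HZ96} grow a ball until one more layer
would enlarge it by a factor of at most $q\approx n^{1/k}$. They then spend at most one
edge for each vertex of the enlarged ball, and delete the inner ball. The inner balls are
disjoint, so at most $qn$ edges are spent.

The same accounting works in expectation when all clusters grow at once. Let each vertex
start in round $j\in\{0,\ldots,k-1\}$ with probability proportional to $q^j$. The role of
the enlarged ball is played by the cluster that a vertex would have obtained had it
started one round earlier. This change multiplies the probability of an outcome by
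exactly $1/q$, unless the vertex starts in round $0$. Apart from that rare case, the
enlarged cluster is therefore on average at most $q$ times as large as the true one. The
true clusters are disjoint, and the size bound follows.

\subsection{Related Work}

The probabilistic step has precedents in other problems. Analyses of padded
decompositions bound the probability that a center cuts a ball by a multiple of the
probability that it is the first to reach it, plus a truncation error, and then sum over
the centers \cite{Bar96,ABN11}. Filtser \cite{Fil19} used an argument of this type for
random start times with a truncated exponential distribution. Recently, Tung and Ueltzen
\cite{TU26} constructed efficient graph covers from unbounded exponential shifts, with a
related count that also uses the uniqueness of the winning center. Translating an
exponential perturbation at a bounded cost in probability is also the idea behind the
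analysis of ``follow the perturbed leader'' \cite{KV05}. Our proof does not depend on any
of these results.

\subsection{Organization}

Section~\ref{sec:spanner} gives the construction and bounds its size and stretch. The
main theorem and the implementation are in Section~\ref{sec:main}, and ultra-sparse
spanners are derived in Section~\ref{sec:impl}.

\section{Sparse Multiplicative Spanners}\label{sec:spanner}

Identify $V$ with $\{0,\ldots,n-1\}$.\footnote{If the identifiers come from a larger
range $\{0,\ldots,N-1\}$, replace $u/n$ by $u/N$ in the definition of $s_u$ below. This
encoding of the tie-breaking rule is mentioned in \cite{FGV21}.}
Fix an integer $k\ge1$ and a real $q>1$, and let
\[
p=\frac{1}{1+q+\cdots+q^{k-1}}=\frac{q-1}{q^k-1}~.
\]

\paragraph{Construction.}
Every vertex $u$ independently draws $j_u\in\{0,\ldots,k-1\}$ with $\Pr[j_u=j]=pq^j$. Its
\emph{start time} is $s_u=j_u+u/n$. The \emph{label} of a vertex $x$ is
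\[
t(x)=\min_{u\in V}\{s_u+d_G(u,x)\}~.
\]
The spanner $H$ is defined by the following rule.
\begin{quote}
For each value $\tau<t(x)$ that is the label of some neighbor of $x$, the vertex $x$ adds
to $H$ one edge to a neighbor with label $\tau$.
\end{quote}

The start times have distinct fractional parts. So the minimum defining $t(x)$ is
attained by a unique $u$, which is determined by the fractional part of $t(x)$. We call
$u$ the \emph{center} of $x$. The \emph{cluster} $C_u$ is the (possibly empty) set of
vertices with center $u$; the clusters partition $V$. The definition of the labels and
the triangle inequality give
\begin{equation}\label{eq:basic}
0\le t(x)\le s_x<k\quad\text{for } x\in V,
\qquad\qquad
|t(x)-t(y)|\le1\quad\text{for } (x,y)\in E.
\end{equation}

Let $C_u^+$ be the cluster that $u$ would have if $j_u$ were decreased by one (possibly
to $-1$), with all other draws unchanged. That is,
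\[
C_u^+=\{x\in V~:~s_u-1+d_G(u,x)<t(x)\}~.
\]

\begin{lemma}\label{lem:shift}
For every $u\in V$, $\ \E[|C_u^+|]\le q\cdot\E[|C_u|]+pn$.
\end{lemma}
\begin{proof}
Fix all draws other than $j_u$. For $-1\le j\le k-1$, let $a_j\le n$ be the size of the
cluster of $u$ when $j_u=j$. Taking expectations over $j_u$ alone,
\[
\E[|C_u^+|]~=~\sum_{j=0}^{k-1}pq^j a_{j-1}
~=~p\,a_{-1}+q\sum_{j=0}^{k-2}pq^j a_j
~\le~pn+q\cdot\E[|C_u|]~.
\]
Now average over the other draws.
\end{proof}

The sets $C_u^+$ pay for all the edges. Let $\gamma$ be the number of connected
components of $G$.

\begin{lemma}\label{lem:size}
$\E[|H|]\le qn+pn^2-\gamma$.
\end{lemma}
\begin{proof}
When $x$ adds an edge to $y$, charge this edge to the pair $(x,u)$, where $u$ is the
center of $y$. Then $x\in C_u^+$, because
\[
s_u-1+d_G(u,x)~\le~s_u+d_G(u,y)~=~t(y)~<~t(x)~.
\]
By \eqref{eq:basic}, the labels for which $x$ adds edges are distinct numbers in
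$[t(x)-1,t(x))$. They have distinct fractional parts, so no pair is charged twice. In
each component, a vertex of smallest label adds no edge, although it lies in $C_u^+$ for
its center $u$. Hence $|H|+\gamma\le\sum_u|C_u^+|$. Take expectations, and use
Lemma~\ref{lem:shift} together with $\sum_u|C_u|=n$.
\end{proof}

We turn to the stretch. This is the usual argument for clusters of small radius (cf.\
\cite{FGV21}), and it applies to every outcome of the draws.

\begin{claim}\label{claim:down}
A vertex $x$ that is not its own center has a neighbor with label $t(x)-1$.
\end{claim}
\begin{proof}
Let $u$ be the center of $x$, and let $y$ follow $x$ on a shortest path from $x$ to $u$.
Then $t(y)\le s_u+d_G(u,y)=t(x)-1$, and \eqref{eq:basic} gives equality.
\end{proof}

\begin{lemma}\label{lem:stretch}
$H$ is always a $(2k-1)$-spanner of $G$.
\end{lemma}
\begin{proof}
By Claim~\ref{claim:down}, a vertex that is not its own center adds an edge to a vertex
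whose label is smaller by exactly $1$, and which therefore has the same center. All
labels lie in $[0,k)$, so following such edges leads from any vertex to its center in at
most $k-1$ steps. Thus two vertices with equal labels are within distance $2k-2$ in $H$.

Now let $(x,y)\in E$ with $t(y)\le t(x)$. By the rule defining $H$, either $x$ itself or
a neighbor of $x$ in $H$ has label $t(y)$. So $d_H(x,y)\le 2k-1$.
\end{proof}

\subsection{Main Theorem}\label{sec:main}

The following statement contains \cite[Theorem 1]{EN17}.

\begin{theorem}\label{thm:main}
Let $G$ be an unweighted $n$-vertex graph, let $k\ge1$ be an integer, and let $c>1$ and
$\delta>0$. With $q=(cn)^{1/k}$, the construction always returns a $(2k-1)$-spanner $H$
of $G$, and with probability at least $\delta/(1+\delta)$,
\[
|H|~\le~(1+\delta)\cdot\frac{(cn)^{1+1/k}}{c-1}-\delta(n-1)~.
\]
A spanner with these guarantees can be computed in $k$ rounds in the CONGEST model, or in
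$O(|E|+n)$ centralized time.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:stretch} gives the stretch. It also shows that $H$ has the same components
as $G$, so $X=|H|-(n-\gamma)$ is nonnegative. We have
$pn=(q-1)n/(cn-1)\le(q-1)/(c-1)$, so by Lemma~\ref{lem:size},
\begin{equation}\label{eq:excess}
\E[X]~\le~(q-1)n+pn^2~\le~\frac{c}{c-1}\cdot(q-1)n~.
\end{equation}
The right-hand side is positive and at most $cqn/(c-1)-n$. By Markov's inequality, with
probability at least $1-1/(1+\delta)$,
\[
|H|~\le~n+X~\le~n+(1+\delta)\left(\frac{cqn}{c-1}-n\right)
~=~(1+\delta)\cdot\frac{(cn)^{1+1/k}}{c-1}-\delta n~.
\]
The running times are verified below.
\end{proof}

\subsubsection{Implementation Details}

A draw can be generated as $j_u=\lfloor\log_q(1+(q^k-1)U)\rfloor$, with $U$ uniform in
$[0,1)$. We count this as constant time, as is done for an exponential sample in
\cite{EN17}.

\paragraph{Distributed Model.}
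Number the rounds $0,\ldots,k-1$. A vertex $x$ maintains an estimate $e(x)$, which is the
minimum of $s_x$ and of $\tau+1$ over all values $\tau$ received so far. In round $i$, it
sends $e(x)$ to its neighbors if $\lfloor e(x)\rfloor=i$.

We show by induction that the senders in round $i$ are exactly the vertices with
$\lfloor t(x)\rfloor=i$, and that they send their labels. By the induction hypothesis,
before round $i$ a vertex $x$ has received precisely those labels of its neighbors that
are below $i$. So $e(x)\ge t(x)$, by \eqref{eq:basic}. If $t(x)<i+1$ then $e(x)=t(x)$,
since either $t(x)=s_x$, or by Claim~\ref{claim:down} some neighbor has label
$t(x)-1<i$. This proves the induction step.

After $k$ rounds every vertex knows its own label and the labels of its neighbors, and it
applies the rule. The integer part of a message is the round number, so only the
identifier of the center has to be transmitted. Each vertex thus sends one identifier,
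once, to its neighbors.

\paragraph{Standard Centralized Model.}
If $k>n$, a spanning forest has the required stretch and size. Otherwise simulate the
protocol, keeping each vertex $x$ in a bucket indexed by $\lfloor e(x)\rfloor$. There are
$k\le n$ buckets and $2|E|$ messages, and each message takes constant time. Then each $x$
scans its neighbors of smaller label and keeps one edge per center. For this, one array
records for each center the last vertex that kept an edge for it. The total time is
$O(|E|+n)$.

\paragraph{PRAM Model.}
Parallel bounds are not part of the theorem, and we do not reprove them. Once the draws
are made, the computation is the $k$-level breadth-first search, with ties broken by
identifiers, for which \cite{FGV21} give a randomized CRCW implementation with
$O(k\log^*n)$ depth and linear work.

\subsection{Implications of Theorem \ref{thm:main}}\label{sec:impl}

The corollaries that \cite{EN17} obtain by choosing $c$ and $\delta$ follow from
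Theorem~\ref{thm:main} by the same choices. Since $c$ no longer affects the success
probability, the single choice $c=2$ covers both the distributed and the ultra-sparse
corollary.

\begin{corollary}
For $n\ge2$, any integer $k\ge1$ and any $0<\epsilon<1$, a $k$-round CONGEST algorithm
always computes a $(2k-1)$-spanner, which with probability at least $1-\epsilon$ has at
most
\[
n+\frac{2n}{\epsilon}\left((2n)^{1/k}-1\right)
\]
edges. This is $O(n^{1+1/k}/\epsilon)$ for every $k$, and
$n\cdot\bigl(1+\frac{O(\ln n)}{\epsilon k}\bigr)$ for $k\ge\ln n$.
\end{corollary}
\begin{proof}
Put $c=2$ in \eqref{eq:excess} and apply Markov's inequality to $X$. If $k\ge\ln n$ then
$\ln(2n)/k\le2$, so $(2n)^{1/k}-1=O(\ln n)/k$.
\end{proof}

\end{document}
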